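\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{problem}[definition]{Problem}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\s}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\btl}{\blacktriangleleft}
\newcommand{\tl}{\triangleleft}
\newcommand{\cv}{{}^{\smile}}
\newcommand{\restr}[1]{{\restriction_{#1}}}

\title{The Limits of Finite Representability for Semigroups with Demonic Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary relation $R$ demonically refines $S$, written $R\sqsubseteq S$, when
\[\dom(S)\subseteq\dom(R)\quad\mbox{and}\quad R\restr{\dom(S)}\subseteq S.\]
Hirsch and \v Semrl proved that an $n$-element structure representable by relations with $\sqsubseteq$ and composition can be represented on $n^2+4n+3$ points. We lower this to $3n+2$ points, even when inclusion must be represented too, and show that $(3-o(1))n$ points can be necessary.

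We then determine how far the theorem extends. Take composition together with any selection from refinement, inclusion, demonic join, union, demonic composition and converse. Finite representable structures always have finite representations if and only if composition is the only operation selected. In all the other cases, representability and finite representability are both undecidable. In particular the finite representation property fails for demonic join with composition, which answers a question of Hirsch and \v Semrl. It also fails for union with composition and for converse with composition, which refutes a conjecture of \v Semrl.
\end{abstract}

\section{Introduction and Motivation}

For a signature $\Sigma$ of operations and predicates on binary relations, let $R(\Sigma)$ be the class of structures isomorphic to $\Sigma$-structures of relations. The signature has the \emph{finite representation property} if for each finite member of $R(\Sigma)$ the relations can be taken over a finite set. The model case is inclusion with composition: every ordered semigroup with $n$ elements has a $(\subseteq,;)$-representation on $n+1$ points \cite{Zar59}.

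The demonic calculus, used in reasoning about total correctness of non-deterministic programs, has refinement $\sqsubseteq$ in place of inclusion. Its join and composition are
\begin{align*}
R\sqcup S&=(R\cup S)\restr{\dom(R)\cap\dom(S)},\\
R*S&=\{(x,y)\in R;S:\mbox{ every $R$-successor of $x$ lies in }\dom(S)\}.
\end{align*}
Hirsch and \v Semrl \cite{HS20} gave an infinite axiomatisation of $R(\sqsubseteq,;)$, showed that there is no finite one, and represented each $n$-element member on $(n+1)^2+2(n+1)$ points. They asked whether $R(\sqcup,;)$ is finitely axiomatisable and whether it has the finite representation property. They later answered the first question negatively \cite{HS21}, as Andr\'eka had done for $(\cup,;)$ \cite{And88}, and listed the second as open for each of $(\sqcup,;)$, $(\cup,;)$ and $(\sqcup,*)$.

The finite representation property is known to fail when composition is accompanied by intersection \cite{Neu16,Mad16} or by complement \cite{Sem21b}. \v Semrl conjectured that among reducts of relation algebra there are no other failures \cite{Sem21b}. The evidence included positive results for signatures with converse, domain and range \cite{HM13,Sem21a}. Representability of finite structures is undecidable for relation algebras \cite{HH01}, for lattice-ordered monoids and semigroups \cite{HJ12,Neu16}, for complement with composition \cite{HJS24}, and for composition with the kernel and cokernel operations $R;R\cv$ and $R\cv;R$ \cite{HJS24}. The last of these is the nearest result we know to ours on the class $R(\cv,;)$ studied by Schein \cite{Sch74}.

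We have two main results. The first replaces the quadratic bound of \cite{HS20} by $3n+2$, for the larger signature $(\sqsubseteq,\subseteq,;)$, and proves that the coefficient $3$ is best possible (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The second says that adding any of $\sqcup,\cup,*,\cv$ to composition destroys both the finite representation property and decidability (Theorem~\ref{thm:undec}). Together they give a complete classification of the signatures built from these symbols that contain composition (Theorem~\ref{thm:dich}). For program semantics, this means that no algorithm can tell whether a finite algebra of choice and sequencing has a faithful relational model, whether the choice is angelic or demonic.

We write $AR$ for the image and $RA$ for the preimage of a set $A$ under a relation $R$, and $xR$ for $\{x\}R$. A \emph{concrete} $\Sigma$-structure is a set of relations over some base, closed under the operations of $\Sigma$ and carrying its predicates. A \emph{representation} is an isomorphism onto a concrete structure. It need not send a zero element to the empty relation.

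\section{Representing $R(\sqsubseteq,\subseteq,;)$ on $3n+2$ Points}

The abstract symbols for $\sqsubseteq$ and $\subseteq$ will be $\leq$ and $\preceq$, and in this section and the next we write composition as juxtaposition. Everything here applies to $(\sqsubseteq,;)$ as well, on deleting all mention of $\preceq$.

The predicates $\btl,\tl^d$ and the three kinds of point used below are adapted from \cite{HS20}. The saving comes from letting a point carry a set of labels, so that a single initial point refutes all the false refinements $a\leq b$ with a given $b$ that need one.

\begin{definition}\label{def:closed}
Let $\s=(S,\leq,\preceq,\circ)$ be associative. Let $\btl$ and $\tl^d$ $(d\in S)$ be the least quasi-orders on $S$ such that, for all $a,b,c,d,d'\in S$,
\begin{enumerate}
\item\label{r1} $ab\btl a$, and $a\btl b$ implies $ca\btl cb$,
\item\label{r2} $a\tl^d b$ implies $ac\tl^d bc$, and $a\tl^a b$ implies $ca\tl^d cb$,
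\item\label{r3} $d'\btl d$ and $a\tl^d b$ imply $a\tl^{d'}b$,
\item\label{r4} $d\btl a$ and $a\tl^d b$ imply $d\btl b$,
\item\label{r5} $a\leq b$ implies $(b\btl a\wedge a\tl^b b)$, and $a\preceq b$ implies $a\tl^a b$.
\end{enumerate}
Call $\s$ \emph{closed} if $\leq$ is antisymmetric and both implications in \eqref{r5} can be reversed.
\end{definition}

\begin{lemma}\label{lem:sound}
Every member of $R(\sqsubseteq,\subseteq,;)$ is associative and closed.
\end{lemma}

\begin{proof}
In a concrete structure, associativity and antisymmetry hold. The conditions $\dom(a)\subseteq\dom(b)$ and $a\restr{\dom(d)}\subseteq b$ define quasi-orders satisfying \eqref{r1}--\eqref{r5}. By minimality they follow from $a\btl b$ and $a\tl^d b$ respectively. This reverses both implications in \eqref{r5}.
\end{proof}

\begin{definition}\label{def:theta}
Let $S^1=S\cup\{e\}$, where $e$ is a new identity, and let $X$ be the disjoint union
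\[\{s_i:s\in S\}\cup\{s_f:s\in S^1\}\cup\{s_\beta:s\in S^1\}.\]
For $s\in S$ put $\delta(s_i)=\delta(s_f)=\delta(s_\beta)=s$ and
\[\Lambda(s_i)=\{a\in S:s\btl a\wedge\neg(a\tl^s s)\},\qquad\Lambda(s_f)=\{s\},\qquad\Lambda(s_\beta)=\emptyset.\]
For $a\in S$, let $a^\theta$ consist of the following pairs, where $x\in X\setminus\{e_f,e_\beta\}$ and $t\in S^1$:
\begin{align*}
(x,t_\beta)&\quad\mbox{if }\delta(x)\btl at,\\
(x,t_f)&\quad\mbox{if }l\tl^{\delta(x)}at\mbox{ for some }l\in\Lambda(x).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:complete}
If $\s$ is associative and closed then $\theta$ is a representation of $\s$.
\end{lemma}

\begin{proof}
No edge leaves $e_f$ or $e_\beta$, so let $x$ be any other point and put $d=\delta(x)$. We have $d\btl l$ for all $l\in\Lambda(x)$. Hence, by \eqref{r4}, $(x,t_f)\in a^\theta$ implies $d\btl at$. As $at\btl a$, and as $d\btl a$ gives $(x,e_\beta)\in a^\theta$, we obtain
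\[x\in\dom(a^\theta)\iff d\btl a.\]

\emph{Composition.} If $(x,t_\beta)$ or $(x,t_f)$ is in $(ab)^\theta$, then $(bt)_\beta$ or $(bt)_f$ respectively witnesses that it is in $a^\theta;b^\theta$. Conversely, let $(x,y)\in a^\theta$ and $(y,z)\in b^\theta$. Then $y$ is $s_f$ or $s_\beta$ for some $s\in S$, and $d\btl as$. If $z=t_\beta$ then $s\btl bt$, so $d\btl as\btl abt$ by \eqref{r1}. If $z=t_f$ then $y=s_f$ and $s\tl^s bt$, so $l\tl^d as\tl^d abt$ for some $l\in\Lambda(x)$, by \eqref{r2}. In both cases $(x,z)\in(ab)^\theta$.

\emph{The orders are preserved.} If $a\tl^d b$ then $at\tl^d bt$ for all $t\in S^1$, so $xa^\theta\subseteq xb^\theta$ by \eqref{r4} and transitivity. Suppose $a\leq b$ and $x\in\dom(b^\theta)$. Then $d\btl b\btl a$, so $x\in\dom(a^\theta)$, and $a\tl^d b$ by \eqref{r5} and \eqref{r3}. Thus $a^\theta\sqsubseteq b^\theta$. Suppose $a\preceq b$ and $x\in\dom(a^\theta)$. Then $d\btl a$, so again $a\tl^d b$. Thus $a^\theta\subseteq b^\theta$.

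\emph{The orders are reflected.} Suppose $a\not\leq b$. If $b\btl a$ fails then $b_\beta\in\dom(b^\theta)\setminus\dom(a^\theta)$. Otherwise $a\in\Lambda(b_i)$, since $\s$ is closed. Then $b_i\in\dom(b^\theta)$ and $(b_i,e_f)\in a^\theta$, whereas $(b_i,e_f)\notin b^\theta$ by the definition of $\Lambda(b_i)$. So $a^\theta\not\sqsubseteq b^\theta$. If $a\not\preceq b$ then $a\tl^a b$ fails, and $(a_f,e_f)\in a^\theta\setminus b^\theta$. Finally, $\theta$ is injective because it reflects the antisymmetric relation $\leq$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\Sigma$ be $(\sqsubseteq,\subseteq,;)$ or $(\sqsubseteq,;)$. Then $R(\Sigma)$ is the class of associative, closed structures. Membership of a finite structure can be decided in polynomial time, and a member with $n$ elements has a representation on $3n+2$ points.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:sound} and~\ref{lem:complete}, noting that $|X|=3n+2$. The quasi-orders of Definition~\ref{def:closed} contain at most $n^2+n^3$ pairs in all, and are generated by polynomially many instances of the rules.
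\end{proof}

\section{The Coefficient $3$ is Optimal}

We construct structures in which almost every element needs three points of its own. A negligible number of further elements keep the domains of these elements apart.

\begin{definition}\label{def:lower}
Let $L\geq4$, $m\geq2$ and $V=\{1,\dots,L\}\times\{1,\dots,m\}^2\times\{0,1,2\}$. The \emph{layer} $V_i$ consists of the points with first coordinate $i$. A \emph{cell} is a subset of $V$ obtained by fixing the first three coordinates. A \emph{slice} is $V$, $\emptyset$, or a subset obtained by fixing one of the first three coordinates. Let $V'=\{x':x\in V\}$ be a copy of $V$, and take the base $V\cup V'\cup\{0,1,\star,\infty\}$.

Put $\lambda_0=\{(0,0),(1,1),(2,0)\}$ and $\lambda_1=\lambda_0\cup\{(2,1)\}$. For $\varepsilon\in\{0,1\}$, slices $A$ and $1\leq i\leq L$, let
\begin{align*}
l_\varepsilon&=\{(x,y)\in V\times V:x_1=y_1+1,\ (x_4,y_4)\in\lambda_\varepsilon\},\\
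b_\varepsilon&=\{(x,t):x\in V,\ (x_4,t)\in\lambda_\varepsilon\}\cup(V\times\{\star\}),\\
g_A&=(A\times\{\star\})\cup((V\setminus A)\times\{\infty\}),\qquad\kappa=\{(\infty,\star)\},\\
p_A&=\{(x,x'):x\in A\}\cup(V\times\{\star\}),\\
q_{A,i}&=\{(x',y):x\in A\cap V_i,\ (x,y)\in b_0\}.
\end{align*}
Let $\s_{L,m}$ be the concrete $(\sqsubseteq,;)$-structure generated by all the $l_\varepsilon,g_A,\kappa,p_A,q_{A,i}$. Write $b_\varepsilon^i=b_\varepsilon\restr{V_i}$, $z=\emptyset$, and $s_C=b_0\restr{C}$ for each cell $C$.
\end{definition}

We have $p_Aq_{B,i}=b_0\restr{A\cap B\cap V_i}$. Also $\lambda_\varepsilon\lambda_{\varepsilon'}=\lambda_\varepsilon$, so for any non-empty union $U$ of cells in $V_i$,
\begin{equation}\label{eq:shift}
(l_\varepsilon)^{j-i}\,(b_{\varepsilon'}\restr{U})=b_\varepsilon^j\qquad(i<j\leq L).\tag{$\dagger$}
\end{equation}
In particular $\s_{L,m}$ contains $z$, every $s_C$, every $b_0^i$, and $b_1^j$ for $j\geq2$.

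\begin{lemma}\label{lem:count}
For fixed $L$, the structure $\s_{L,m}$ has at most $Lm^2+O(m)$ elements.
\end{lemma}

\begin{proof}
Comparing the domains and ranges of the generators, a non-empty product is one of $\kappa$, $q_{B,i}$, $w$, $wg_A$, $wg_A\kappa$, $wp_A$, $wp_Aq_{B,i}$, where $w=(l_\varepsilon)^k$ with $k<L$ and the prefix $w$ may be absent. There are $O(m)$ slices, so only the last form needs attention. The set $A\cap B\cap V_i$ is one of the $Lm^2$ cells, or else the intersection of $V_i$ with a single slice. If $w$ is present then the product is some $b_\varepsilon^j$, by \eqref{eq:shift}.
\end{proof}

\begin{lemma}\label{lem:lower}
Every representation of $\s_{L,m}$ has at least $3(L-3)m^2$ points.
\end{lemma}

\begin{proof}
Let $a\mapsto\bar a$ be a representation. For a cell $C$ put $[C]=\dom(\bar s_C)\setminus\dom(\bar z)$.

\smallskip\noindent
{\bf Claim 1:} If $C\subseteq V_i$ then $\bar s_C$ and $\bar z$ are restrictions of $\bar b_0^i$ to their own domains.

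Let $s=p_Aq_{B,i}$ and $t=p_Vq_{B,i}$. Then $t\sqsubseteq s$ and $p_A\sqsubseteq p_V$. If $x\in\dom(\bar s)$, the first refinement gives $x\bar t\subseteq x\bar s$ and $x\in\dom(\bar t)\subseteq\dom(\bar p_V)$. The second then gives $x\bar p_A\subseteq x\bar p_V$, so $x\bar s\subseteq x\bar t$. Thus $\bar s$ is a restriction of $\bar t$. Since $t=p_Bq_{V,i}$ and $b_0^i=p_Vq_{V,i}$, the same argument makes $\bar t$ a restriction of $\bar b_0^i$. Both $s_C$ and $z$ have the form $s$.

\smallskip\noindent
{\bf Claim 2:} $\bar b_0^i\subseteq\bar b_1^i$ for $i\geq2$.

Let $x\in\dom(\bar b_0^i)$. From $l_1g_V\sqsubseteq b_0^i$ we get $x\in\dom(\bar l_1)$, and from $l_0\sqsubseteq l_1$ we get $x\bar l_0\subseteq x\bar l_1$. Now use $b_\varepsilon^i=l_\varepsilon b_0^{i-1}$.

\smallskip\noindent
{\bf Claim 3:} The sets $[C]$ are pairwise disjoint.

Given distinct cells $C,C'$, take a slice $A$ containing $C$ and missing $C'$. Then $g_A\sqsubseteq s_C$, $g_A\kappa\sqsubseteq s_{C'}$ and $s_C\kappa=z$. If $x\in\dom(\bar s_C)\cap\dom(\bar s_{C'})$, it follows that $\emptyset\neq x\bar g_A\bar\kappa\subseteq x\bar s_C\bar\kappa=x\bar z$. So $x\in\dom(\bar z)$.

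\smallskip
For $x\in[C]$ with $C\subseteq V_i$ and $i\geq2$, call $\rho_\varepsilon(x)=x\bar b_\varepsilon^i$ the \emph{rows} of $x$. By Claims 1 and 2, $\emptyset\neq x\bar s_C=\rho_0(x)\subseteq\rho_1(x)$. Say that $x$ \emph{splits} if its two rows differ.

\smallskip\noindent
{\bf Claim 4:} If $C\subseteq V_i$ and $i\geq2$ then some point of $[C]$ splits.

We have $b_1^i\not\sqsubseteq s_C$, but $\dom(\bar s_C)\subseteq\dom(\bar b_1^i)$ by Claims 1 and 2. So some $x\in\dom(\bar s_C)$ has $x\bar b_1^i\not\subseteq x\bar s_C=x\bar b_0^i$. If $x$ were in $\dom(\bar z)$, then $b_1^i\sqsubseteq z$ and Claim 1 would give $x\bar b_1^i\subseteq x\bar z=x\bar b_0^i$. Hence $x\in[C]$.

\smallskip\noindent
{\bf Claim 5:} Let $C\subseteq V_i$ and $C'\subseteq V_j$, where $2\leq i<j$. Each row of a point $x\in[C']$ equals $\bigcup_{y\in U}\rho_0(y)$ for some $U\subseteq[C]$ that is neither empty nor a single splitting point.

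Let $w=(l_\varepsilon)^{j-i}$ and $U=x\bar w\cap\dom(\bar s_C)$. Since $wz=z$ and $x\notin\dom(\bar z)$, we have $U\subseteq[C]$. By \eqref{eq:shift}, $b_\varepsilon^j=ws_C=wb_1^i$. The first equality shows that $\rho_\varepsilon(x)$ is the stated union, so $U\neq\emptyset$. The second shows that this union contains $\rho_1(y)$ for all $y\in U$, so $U$ is not a single splitting point.

\smallskip
Now suppose that $C\subseteq V_i$ and $C'\subseteq V_j$, where $2\leq i<j<L$, and that $[C]$ and $[C']$ each have at most two points. Take a splitting point $x$ belonging to a cell of $V_L$. By Claims 4 and 5, $[C]=\{y,y'\}$ and $[C']=\{u,u'\}$ have exactly two points each, where $y$ and $u$ split. By Claim 5 for $C$, every row of $u$ or $u'$ is $\rho_0(y')$ or $\rho_0(y')\cup\rho_0(y)$. As $u$ splits, $\rho_0(u)=\rho_0(y')\subseteq\rho_0(u')$. By Claim 5 for $C'$, both rows of $x$ now equal $\rho_0(u')$, a contradiction.

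So in all but at most one of the layers $V_2,\dots,V_{L-1}$, each of the $m^2$ cells $C$ has $|[C]|\geq3$. The lemma follows by Claim 3.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $f(n)$ be least such that every member of $R(\sqsubseteq,;)$ with at most $n$ elements has a representation on at most $f(n)$ points. Then $f(n)/n\to3$. The same holds for $R(\sqsubseteq,\subseteq,;)$.
\end{theorem}

\begin{proof}
Fix $L$. By Lemma~\ref{lem:count}, for large $n$ there is $m$ with $|\s_{L,m}|\leq n$ and $Lm^2=(1-o(1))n$. Lemma~\ref{lem:lower} gives $\liminf f(n)/n\geq3(L-3)/L$. Let $L\to\infty$ and use Theorem~\ref{thm:upper}. For the larger signature, expand $\s_{L,m}$ by inclusion.
\end{proof}

\section{Encoding Machines by Commuting Relations}

The two successor relations of an infinite grid generate an infinite semigroup, so they cannot belong to a finite structure. We shall use two coarser relations that generate a finite semigroup, and that become the successor relations when restricted to a suitable set of points. Extracting a grid from commuting relations in this spirit is familiar from cylindric algebra and many-dimensional modal logic \cite{Mad80,GKWZ05}, and the rules below have the shapes usual in Horn description logics.

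Let $Z$ be a non-empty set. For each of the $209$ partial injections $\varphi$ of $\{1,2,3,4\}$, put
\[m_\varphi=\{(x,y)\in Z^4\times Z^4:x_i=y_j\mbox{ for all }(i,j)\in\varphi\}.\]
Each $m_\varphi$ has domain and range $Z^4$, and $m_\varphi\cv=m_{\varphi^{-1}}$. Moreover $m_\varphi;m_\chi=m_{\varphi;\chi}$, since the constraints on an intermediate point are compatible exactly when the end points are related by $m_{\varphi;\chi}$.

\begin{definition}
A \emph{rule system} consists of finitely many symbols, among them $I$ and $\bot$, and finitely many rules of the forms
\[A\cap B\subseteq C,\qquad Ar\subseteq B,\qquad rA\subseteq B,\qquad A\subseteq rB,\]
where $A,B,C$ are symbols and $r\in\{h,v\}$. A \emph{model} is a set $W$ with relations $h,v$ and a subset for each symbol, such that $h;v=v;h$, the rules hold, $I\neq\emptyset$ and $\bot=\emptyset$. It is \emph{standard} if $W=Z^4$ for some $Z$ and
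\[h=m_{\{(2,1),(3,3),(4,4)\}},\qquad v=m_{\{(1,1),(2,2),(4,3)\}}.\]
\end{definition}

The standard $h$ and $v$ do commute, as both products equal $m_{\{(2,1),(4,3)\}}$. We may also use rules $t\subseteq A$, where $t$ is any term built from symbols by intersections, images and preimages. Such a rule abbreviates several basic ones, with a new symbol containing each compound subterm. When constructing a model we give each new symbol the exact value of its subterm.

\begin{lemma}\label{lem:grid}
From a deterministic Turing machine $T$, run on a blank tape, one can compute a rule system that has a finite standard model if $T$ accepts, and has no model if $T$ rejects.
\end{lemma}

\begin{proof}
We may assume that the tape is one-way infinite, that square $0$ holds a marker $\#$ which is never visited and occurs nowhere else, that the head starts on square $1$, and that a halting configuration repeats for ever. Let $\tau(i,j)$ be the content of square $i$ at time $j$, including the state if the head is there. It lies in a finite set $\Gamma$. We have $\tau(0,j)=\#$, the value $\tau(1,0)$ is a fixed symbol $\triangleright$, and $\tau(i,0)$ is the blank $\square$ for $i\geq2$. From $T$ we can compute $F:\Gamma^3\to\Gamma$ such that
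\[\tau(i+1,j+1)=F(\tau(i,j),\tau(i+1,j),\tau(i+2,j)).\]
Take symbols $I,\bot,P,Q,G,B$ and $C_\alpha$ $(\alpha\in\Gamma)$. The \emph{grid rules} are
\begin{gather*}
Pv\subseteq P,\quad vP\subseteq P,\quad Qh\subseteq Q,\quad hQ\subseteq Q,\\
G\subseteq P,\quad G\subseteq Q,\quad P\cap Q\subseteq G,\quad I\subseteq G,\quad G\subseteq hG,\quad G\subseteq vG.
\end{gather*}
The \emph{machine rules} are
\begin{gather*}
I\subseteq C_\#,\quad G\cap C_\#v\subseteq C_\#,\quad G\cap Ih\subseteq C_\triangleright,\\
G\cap(G\cap Ih)h\subseteq B,\quad G\cap Bh\subseteq B,\quad B\subseteq C_\square,\\
G\cap(C_\alpha h\cap C_\beta\cap hC_\gamma)v\subseteq C_{F(\alpha,\beta,\gamma)}\qquad(\alpha,\beta,\gamma\in\Gamma),
\end{gather*}
together with $C_\alpha\subseteq\bot$ whenever $\alpha$ includes the rejecting state.

Suppose $T$ accepts. Choose $N\geq3$ so that $T$ has halted by time $N$ and never visits square $N-1$. Let $Z=\{0,\dots,N\}$ and $\sigma(i)=\min(i+1,N)$. Put $P=\{x:x_2=\sigma(x_1)\}$ and $Q=\{x:x_4=\sigma(x_3)\}$. Then $G=P\cap Q$ consists of the points $[i,j]=(i,\sigma(i),j,\sigma(j))$. Within $G$, the only $h$-successor of $[i,j]$ is $[\sigma(i),j]$ and its only $v$-successor is $[i,\sigma(j)]$. Put $I=\{[0,0]\}$, $\bot=\emptyset$, $B=\{[i,0]:i\geq2\}$ and $C_\alpha=\{[i,j]:\tau(i,j)=\alpha\}$. The grid rules hold, because $v$ preserves the first two coordinates and $h$ preserves the last two. The machine rules hold by the recurrence for $\tau$, where at the boundary we use $\tau(N-1,j)=\tau(N,j)=\tau(N+1,j)=\square$ and $\tau(i,N+1)=\tau(i,N)$.

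Now take any model. We first check that $h$ and $v$ commute on $G$. Let $x,z\in G$. If $x\,v\,y\,h\,z$ then $y\in Pv\cap hQ\subseteq G$, and if $x\,h\,y\,v\,z$ then $y\in Qh\cap vP\subseteq G$. So the witnesses supplied by $h;v=v;h$ lie in $G$.

Starting from $x_{0,0}\in I$, choose an infinite staircase $x_{i,i}\,h\,x_{i+1,i}\,v\,x_{i+1,i+1}$ in $G$. Extend it one diagonal at a time, moving away from the staircase on each side. For $j>i$, use the path $x_{i,j-1}\,h\,x_{i+1,j-1}\,v\,x_{i+1,j}$ to choose $x_{i,j}\in G$ with $x_{i,j-1}\,v\,x_{i,j}\,h\,x_{i+1,j}$. For $i>j+1$, use the path $x_{i-1,j}\,v\,x_{i-1,j+1}\,h\,x_{i,j+1}$ to choose $x_{i,j}\in G$ with $x_{i-1,j}\,h\,x_{i,j}\,v\,x_{i,j+1}$. We obtain points of $G$, not necessarily distinct, with $x_{i,j}\,h\,x_{i+1,j}$ and $x_{i,j}\,v\,x_{i,j+1}$ for all $i,j\geq0$. By induction on $j$, the machine rules give $x_{i,j}\in C_{\tau(i,j)}$. Since $\bot=\emptyset$, the machine does not reject.
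\end{proof}

\section{Representability is not Decidable with a Second Operation}

We shall encode the subsets of a model as rectangles, such as $A\times\{p\}$. Encoding them as subsets of the identity would let us compose our way to the successor relations, and the size of the structure would then depend on $Z$.

Given a standard model on $W$, let $K=\{p,q,q'\}$ consist of three new points and put $X=W\cup K$. For a relation $m$ on $W$, let $m^+$ be its union with the identity on $K$. The set $M$ of all the $m_\varphi^+$ contains the identity on $X$ and is closed under composition and converse. Throughout, $r$ ranges over $\{h,v\}$.

\begin{definition}
A signature $\Sigma$ is \emph{expressive} if from each rule system one can compute a number $N$ and a first-order $\Sigma$-sentence $\psi$ such that
\begin{enumerate}
\item[(E1)] for each standard model, some concrete $\Sigma$-structure over $X$ with at most $N$ elements satisfies $\psi$,
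\item[(E2)] if any concrete $\Sigma$-structure satisfies $\psi$ then the system has a model.
\end{enumerate}
\end{definition}

In the next lemma $0,1,1'$ denote the empty, full and identity relations, and $\mathsf D,\mathsf R$ return the identity on the domain and on the range of a relation. Adding a sink to make angelic and demonic operations agree is a device used in \cite{HMS20}.

\begin{lemma}\label{lem:join}
Let $\Sigma\subseteq\{\sqsubseteq,\subseteq,;,*,\sqcup,\cup,\cv,0,1,1',\mathsf D,\mathsf R\}$ contain at least one of $\sqcup,\cup$ and at least one of $;,*$. Then $\Sigma$ is expressive.
\end{lemma}

\begin{proof}
Choose a join $+$ and a composition $\circ$ in $\Sigma$, and let $a\leq b$ abbreviate $a+b=b$. The sentence $\psi$ asserts the existence of $o,t,h,v,c,d$, and of $c_A,c_{\neg A},d_A,d_{\neg A}$ for each symbol $A$, such that the following hold.
\begin{enumerate}
\item[(J1)] $o\circ t=t$, and for each variable $s$ other than $t$, $o\leq s\leq t$ and $s\circ o=o$.
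\item[(J2)] $h\circ v=v\circ h$, $c\circ r\leq c$ and $r\circ d\leq d$.
\item[(J3)] $c=c_A+c_{\neg A}$, $d=d_A+d_{\neg A}$ and $c_A\circ d_{\neg A}=c_{\neg A}\circ d_A=o$.
\item[(J4)] $c\circ d_\bot=o$ and $c\circ d_I\not\leq o$.
\item[(J5)] The translation of each rule, given by
\[\begin{array}{l|l}
A\cap B\subseteq C&d\leq(d_{\neg A}+d_{\neg B})+d_C\\
Ar\subseteq B&c_A\circ r\leq c_B\\
rA\subseteq B&r\circ d_A\leq d_B\\
A\subseteq rB&d_A\leq r\circ d_B.
\end{array}\]
\end{enumerate}

For (E1), let $\mathcal F$ consist of the sets $Em$, where $m\in M$ and $E$ is $X$, $W$, a singleton in $K$, or $A$ or $W\setminus A$ for a symbol $A$. If there are $k$ symbols then $|\mathcal F|\leq209(5+2k)$. The family $\mathcal F$ is closed under images and preimages by members of $M$. Let $\mathcal U$ consist of all unions of members of $M$ and rectangles $E\times E'$ with $E,E'\in\mathcal F$. Composition and converse distribute over unions, so $\mathcal U$ is closed under $\cup,;,\cv$, and $|\mathcal U|\leq2^{209+|\mathcal F|^2}$. This determines $N$.

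Let $\s$ consist of $\emptyset$ and the members of $\mathcal U$ with domain and range $X$. On its non-empty members, $\sqcup$ agrees with $\cup$, $*$ agrees with $;$, and $\mathsf D,\mathsf R$ return the identity. The operations $\sqcup,*,\mathsf D,\mathsf R$ return $\emptyset$ when an argument is empty. Hence $\s$ is a concrete $\Sigma$-structure.

Put $t=X\times X$ and $o=(\{q\}\times X)\cup(X\times\{q'\})$. On relations over $W\cup\{p\}$, the map $R\mapsto R\cup o$ is injective and preserves $\cup$ and $;$, and its values have domain and range $X$. Interpret $r,c,d,c_A,d_A$ as the images under this map of
\[r\cup\{(p,p)\},\quad\{p\}\times W,\quad W\times\{p\},\quad\{p\}\times A,\quad A\times\{p\},\]
and interpret $c_{\neg A},d_{\neg A}$ in the same way using $W\setminus A$. These relations belong to $\s$. Conditions (J1)--(J3) are immediate, (J4) says that $\bot=\emptyset\neq I$, and (J5) says that the rules hold.

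For (E2), take witnesses for $\psi$ in a concrete structure, and let $D=\dom(o)$. Let $s$ be a variable other than $t$. From $s\circ o=o$ we get $D\subseteq\dom(s)$. If $+$ is $\sqcup$ then $o\leq s$ gives $\dom(s)\subseteq D$, and if $+$ is $\cup$ then $s\leq t=o\circ t$ gives the same. So $s$ belongs to the set $\mathcal E$ of all relations $R$ with $\dom(R)=D$ and $R\circ o=o$. When $\circ$ is $*$, membership of $\mathcal E$ means that $\dom(R)=D$, $\ran(R)\subseteq D$ and $R;o=o$. In every case, $\mathcal E$ is closed under $\cup$ and $;$, and on $\mathcal E$ these coincide with $+$ and $\circ$. We may therefore read (J2)--(J5) with union, inclusion and ordinary composition.

Choose $(u,w)\in(c;d_I)\setminus o$ and let $W'=\{x:(u,x)\in c,\ (x,w)\in d\}$. Since $(u,w)\notin o$, condition (J3) shows that for $x\in W'$,
\[(u,x)\in c_A\iff(x,w)\in d_A\iff(x,w)\notin d_{\neg A}.\]
Interpret $A$ as the set of such $x\in W'$. By (J2), the middle point of an $h;v$ or $v;h$ path between points of $W'$ is in $W'$, so the restrictions of $h$ and $v$ to $W'$ commute. By (J4) and the choice of $(u,w)$, the set $\bot$ is empty and $I$ is not. Rules of the first three kinds follow from (J5) and the displayed equivalences. For a rule $A\subseteq rB$ and $x\in A$, condition (J5) gives $y$ with $(x,y)\in r$ and $(y,w)\in d_B\subseteq d$. As $(u,y)\in c;r\subseteq c$, we have $y\in W'$ and so $y\in B$. Thus we have a model.
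\end{proof}

Without a join we shall need relations that are not total. Demonic composition can then form Boolean combinations of the sides of our rectangles, and more care is needed to bound the size of the structure. For a Boolean algebra $\B$ of subsets of $W=Z^4$, let $\B^+=\{E\cup E':E\in\B,\ E'\subseteq K\}$.

\begin{lemma}\label{lem:finite}
Let $\B_0$ be a finite Boolean algebra of subsets of $W$. There is a concrete $(;,*,\cv)$-structure over $X$ that contains $M$ and all unions of rectangles with sides in $\B_0^+$, and whose size is bounded by a computable function of $|\B_0|$, independently of $Z$.
\end{lemma}

\begin{proof}
Let $m_\varphi\B$ be the Boolean algebra generated by $\{m_\varphi E:E\in\B\}$. It has at most $2^{2^{|\B|}}$ elements. Let $\mathfrak B$ be the family of algebras obtainable from $\B_0$ by finitely many such steps. We show that five steps always suffice.

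Consider a sequence $\B_{i+1}=m_{\varphi_i}\B_i$. Put $J_0=\{1,2,3,4\}$ and $J_{i+1}=\varphi_i^{-1}(J_i)$. By induction, membership of a point in a set of $\B_i$ depends only on its coordinates in $J_i$. We always have $|J_{i+1}|\leq|J_i|$, and the inequality is strict if $J_i\not\subseteq\ran(\varphi_i)$. So that case occurs at most four times. If $J_i\subseteq\ran(\varphi_i)$, extend $\varphi_i$ to a permutation $\pi$. Then $m_{\varphi_i}E=m_\pi E$ for all $E\in\B_i$, so we may replace $\varphi_i$ by $\pi$. Taking preimages under the bijection $m_\pi$ preserves Boolean operations, whence $m_\pi(m_\varphi\B)=m_{\pi;\varphi}\B$. Thus every permutation step, unless it comes first, can be absorbed into the preceding step. At most five steps remain. This gives computable bounds on $|\mathfrak B|$ and on the sizes of its members.

For $\B,\mathcal C\in\mathfrak B$, say that a relation has \emph{type} $(\B,\mathcal C)$ if it is a union of rectangles $E\times E'$ with $E\in\B^+$ and $E'\in\mathcal C^+$. Our structure consists of $M$ and all relations that have a type. Its size is computably bounded, and it is closed under converse. Let $R$ have type $(\B,\mathcal C)$, let $S$ have type $(\B',\mathcal C')$ and let $m=m_\varphi$. Then $R;S$, $R;m^+$ and $m^+;S$ have types $(\B,\mathcal C')$, $(\B,m\cv\mathcal C)$ and $(m\B',\mathcal C')$ respectively.

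Finally, $a*b$ is the restriction of $a;b$ to the complement of the preimage $a(X\setminus\dom(b))$. If $b\in M$ this preimage is empty. If $a=R$ and $b=S$ it belongs to $\B^+$. If $a=m^+$ and $b=S$ it belongs to $(m\B')^+$. So $a*b$ either equals $a;b$ or has the type just found for $a;b$.
\end{proof}

\begin{lemma}\label{lem:nojoin}
Let $\Sigma\subseteq\{\sqsubseteq,\subseteq,;,*,\cv\}$ contain $;$ and at least one of $\cv,*$. Then $\Sigma$ is expressive.
\end{lemma}

\begin{proof}
For $E\subseteq X$ write $\langle E\rangle=E\times\{p\}$. We first find a $\Sigma$-formula $\mu(a,b,c)$ with two properties.
\begin{enumerate}
\item[(i)] In any concrete structure, $\mu(a,b,c)$ implies $b\restr{\dom(a)}\subseteq c$.
\item[(ii)] In the structure of Lemma~\ref{lem:finite}, $\mu(\langle E\rangle,\langle F\rangle,\langle G\rangle)$ holds whenever $E,F,G\in\B_0^+$ and $\emptyset\neq E\cap F\subseteq G$.
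\end{enumerate}

If $\Sigma$ contains converse, let $\mu$ be
\[\exists g,k\;(a=g;k\ \wedge\ c=g;g\cv;b).\]
If $x\in\dom(a)$ then $x\in\dom(g)$, so $(x,x)\in g;g\cv$, which proves (i). For (ii), take $k=\{q,q'\}\times\{p\}$ and
\[g=(G\times\{p\})\cup((E\cap F)\times\{q\})\cup((E\setminus F)\times\{q'\}).\]
Then $g;k=\langle E\rangle$. Also $g\cv;\langle F\rangle=\{p,q\}\times\{p\}$, so $g;g\cv;\langle F\rangle=\langle G\rangle$.

Otherwise $\Sigma$ contains $*$, and we let $\mu$ be
\[\exists g,g',k,l,l'\;\big(a=(g*k);l\ \wedge\ b=g;k;l'\ \wedge\ (g*k);l'=g'*l\ \wedge\ c=g';l\big).\]
If $x\in\dom(a)$ then $x\in\dom(g*k)$, so $x(g*k)=x(g;k)$. Hence $xb=x(g'*l)\subseteq xc$, which proves (i). For (ii), take $k=\{(p,p),(q,q)\}$, $l=\{(p,p)\}$, $l'=\{(q,p)\}$ and
\begin{align*}
g&=(X\times\{p\})\cup(F\times\{q\})\cup((X\setminus E)\times\{q'\}),\\
g'&=(G\times\{p\})\cup((X\setminus(E\cap F))\times\{q\}).
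\end{align*}
Then $g*k=(E\times\{p\})\cup((E\cap F)\times\{q\})$ and $g'*l=\langle E\cap F\rangle$, and the four equations follow.

Write $a\ll b$ for $\mu(a,a,b)$. By (i) it implies $a\subseteq b$. The sentence $\psi$ asserts the existence of $h,v$, and of $d_A$ for each symbol $A$, such that
\[h;v=v;h,\qquad r;d_\bot=d_\bot,\qquad d_\bot\ll d_I,\qquad\mu(d_\bot,d_I,d_\bot),\qquad d_I\neq d_\bot,\]
and the translation of each rule holds:
\[\begin{array}{l|l}
A\cap B\subseteq C&\mu(d_A,d_B,d_C)\\
Ar\subseteq B&r\cv;d_A\ll d_B\mbox{ if $\Sigma$ has converse, otherwise }d_A\ll r*d_B\\
rA\subseteq B&r;d_A\ll d_B\\
A\subseteq rB&d_A\ll r;d_B.
\end{array}\]

For (E1), let $\B_0$ be generated by the sets $A$, $Ar$, $rA$ and $r(W\setminus A)$, for all symbols $A$. Its size is bounded computably in the number of symbols, so Lemma~\ref{lem:finite} supplies the structure and the number $N$. Interpret $r$ as $r^+$ and $d_A$ as $\langle A\cup K\rangle$. The terms $r;d_A$, $r\cv;d_A$ and $r*d_A$ then denote $\langle E\cup K\rangle$, where $E$ is $rA$, $Ar$ and $W\setminus r(W\setminus A)$ respectively. Every set occurring in an argument of $\mu$ contains $K$, so the intersections in (ii) are non-empty. The required inclusions follow from the rules and from $\bot=\emptyset$. The remaining conjuncts are immediate, so $\psi$ holds.

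For (E2), take witnesses for $\psi$ in a concrete structure. Let $W'$ be the complement of $\dom(d_\bot)$ in the base, and interpret $A$ as $W'\cap\dom(d_A)$, so that $\bot$ is empty. Since $r;d_\bot=d_\bot$, the set $W'$ is closed under $h$-successors and $v$-successors. Hence the restrictions of $h$ and $v$ to $W'$ commute. The rules follow from their translations by (i), on taking domains. In the case of $d_A\ll r*d_B$ we use that all $r$-successors of a point of $\dom(r*d_B)$ lie in $\dom(d_B)$. If $I$ were empty then $\dom(d_I)\subseteq\dom(d_\bot)$, and (i) would give $d_I\subseteq d_\bot\subseteq d_I$, contrary to $\psi$. Thus we have a model.
\end{proof}

\begin{theorem}\label{thm:undec}
Let $\Sigma$ be as in Lemma~\ref{lem:join} or Lemma~\ref{lem:nojoin}, for example
\[(\sqcup,;),\quad(\cup,;),\quad(\sqcup,*),\quad(\cup,*),\quad(\cv,;)\quad\mbox{or}\quad(*,;).\]
No decidable set of finite $\Sigma$-structures contains all the finitely representable ones and is contained in $R(\Sigma)$. Consequently,
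\begin{enumerate}
\item representability and finite representability of finite $\Sigma$-structures are both undecidable,
\item some finite member of $R(\Sigma)$ has no representation over a finite base,
\item no computable function of $|\s|$ bounds the size of the smallest base of a finitely representable structure $\s$,
\item no first-order sentence defines $R(\Sigma)$, even among finite structures.
\end{enumerate}
\end{theorem}

\begin{proof}
Finite structures are given by their tables on sets $\{1,\dots,n\}$. Suppose $\mathcal K$ is such a decidable set. Given a machine $T$, compute its rule system by Lemma~\ref{lem:grid}, and then compute $N$ and $\psi$. By exhaustive search, decide whether some member of $\mathcal K$ with at most $N$ elements satisfies $\psi$.

If $T$ accepts, there is a finite standard model. By (E1), a finitely representable structure with at most $N$ elements satisfies $\psi$, so the answer is yes. If $T$ rejects, there is no model. By (E2), no representable structure satisfies $\psi$, so the answer is no. This contradicts the recursive inseparability of the accepting and rejecting machines.

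Part 1 is immediate. A bound as in part 3 would decide finite representability, and a sentence as in part 4 would decide representability. For part 2, the finitely representable structures are recursively enumerable. So are the finite structures outside $R(\Sigma)$: a representation of $\s$ is a model of a first-order sentence, computable from $\s$, with one binary predicate for each element, and unsatisfiable sentences can be enumerated. If part 2 failed, these two enumerable sets would be complementary, hence decidable.
\end{proof}

\section{Decidability and finite representability}

For the signatures in the next theorem, decidability and the finite representation property turn out to coincide.

\begin{theorem}\label{thm:dich}
Let $\{;\}\subseteq\Sigma\subseteq\{\sqsubseteq,\subseteq,;,*,\sqcup,\cup,\cv\}$. Finite $\Sigma$-structures behave as follows, where $n$ is the number of elements.
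\[
\begin{array}{l|ll}
&\Sigma\subseteq\{\sqsubseteq,\subseteq,;\}&\mbox{all other }\Sigma\\
\hline
\mbox{finite representation property}&\mbox{holds}&\mbox{fails}\\
\mbox{smallest finite base}&\mbox{at most }3n+2&\mbox{no computable bound}\\
\mbox{representability}&\mbox{polynomial time}&\mbox{undecidable}\\
\mbox{finite representability}&\mbox{polynomial time}&\mbox{undecidable}
\end{array}
\]
\end{theorem}

\begin{proof}
The classes $R(;)$ and $R(\subseteq,;)$ are the semigroups and the ordered semigroups, with representations on $n+1$ points, by Cayley's construction and \cite{Zar59}. The other two signatures in the first column are covered by Theorem~\ref{thm:upper}. A signature in the second column satisfies the hypothesis of Lemma~\ref{lem:join} if it has a join, and that of Lemma~\ref{lem:nojoin} if it does not. So Theorem~\ref{thm:undec} applies.
\end{proof}

The case $(\sqcup,;)$ settles the remaining half of the problem in \cite{HS20}. Either of $(\cup,;)$ and $(\cv,;)$ refutes the conjecture of \cite{Sem21b}. The latter case is consistent with the positive results of \cite{HM13,Sem21a} for converse with domain and range, because a finite $(\cv,;)$-structure of relations may become infinite when it is closed under those operations.

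\section{Identity and Small Counterexamples}

Lemma~\ref{lem:join} permits the identity relation in the signature, but the representation of Definition~\ref{def:theta} does not preserve it.

\begin{problem}
Do finite members of $R(\sqsubseteq,\subseteq,1',;)$ have finite representations? If so, can the base be of linear size?
\end{problem}

Our proof that the finite representation property fails goes through undecidability, and does not exhibit a particular counterexample.

\begin{problem}
For each of $(\sqcup,;)$, $(\cup,;)$ and $(\cv,;)$, find a smallest representable structure with no representation over a finite base.
\end{problem}

\end{document}
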